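\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\set[1]{\left\{\,#1\,\right\}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\lamax}{\lambda_{\max}}
\newcommand{\lamin}{\lambda_{\min}}

\begin{document}
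\title{On a short construction of bounded globally dissipative Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the criterion of Gebhard and
Kolumb\'an under which a subsolution of the two-dimensional Euler equations is
a weak limit of bounded solutions sharing its initial data, pressure and
dissipation measure. The proof uses neither convex hulls nor an abstract convex
integration theorem. It rests on the observation that every strict relaxed
state determines a Galilean frame. Oscillations adapted to this frame satisfy
the energy balance as a consequence of the momentum balance, and they preserve
two explicit quantities which control the $L^\infty$ norm.
\end{abstract}

\section{Introduction}

Let $T>0$ and $\sD:=\T^2\times(0,T)$. We study velocity fields
$v:\sD\to\R^2$ and pressures $p:\sD\to\R$ obeying the incompressible Euler
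equations
\begin{equation}\label{eq:euler}
\partial_tv+\divv(v\otimes v)+\nabla p=0,\qquad \divv v=0,
\end{equation}
together with the local energy inequality
\begin{equation}\label{eq:energy}
\mu:=\partial_t\frac{\abs{v}^2}{2}
+\divv\left(\left(\frac{\abs{v}^2}{2}+p\right)v\right)\leq 0.
\end{equation}
Smooth solutions have $\mu=0$. For weak solutions \eqref{eq:energy} is an
additional requirement, which says that kinetic energy is nowhere created, see
Duchon and Robert \cite{DR}.

This requirement does not restore uniqueness. Bounded counterexamples are due
to De Lellis and Sz\'ekelyhidi \cite{DS10}, who had brought convex integration
to the Euler equations in \cite{DS09}. H\"older continuous ones in three
dimensions are due to Isett \cite{Isett} and to De Lellis and Kwon \cite{DK}.
Gebhard and Kolumb\'an \cite{GK} found a pointwise condition under which a
given averaged flow is a weak limit of bounded solutions of \eqref{eq:euler},
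\eqref{eq:energy} with prescribed $p$ and $\mu$. It applies for instance to the
vortex sheet subsolution of Sz\'ekelyhidi \cite{SzKH}. The purpose of this note
is to give an elementary proof of their theorem.

The rest of the introduction contains the statement and a comparison with
earlier arguments. The whole proof is in Section \ref{sec:ci}.

\subsection{Globally dissipative solutions and the differential inclusion}

We use the setting of \cite{GK}. Let $\cS^{2\times2}$ be the space of symmetric
matrices, $\cS_0^{2\times2}$ its traceless subspace, and $S^\circ$ the
traceless part of $S$. Giving names to the nonlinear terms splits
\eqref{eq:euler}, \eqref{eq:energy} into the linear system
\begin{equation}\label{eq:linear}
\partial_tv+\divv\sigma+\nabla(e+p)=0,\qquad \divv v=0,\qquad
\partial_te+\divv m=\mu
\end{equation}
and the constraints
\begin{equation}\label{eq:constraints}
\sigma=(v\otimes v)^\circ,\qquad e=\tfrac12\abs{v}^2,\qquad m=(e+p)v.
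\end{equation}
Throughout, $v_0\in L^\infty(\T^2;\R^2)$ is weakly divergence-free,
$e_0:=\frac12\abs{v_0}^2$, and $\mu\in(\cC_c^\infty(\T^2\times[0,T)))^*$
satisfies $\mu[\Psi]\leq0$ whenever $\Psi\geq0$.

\begin{definition}\label{def:linear}
A map $(v,m,\sigma,e)\in
L^\infty(\sD;\R^2\times\R^2\times\cS_0^{2\times2}\times\R)$ solves
\eqref{eq:linear} with initial data $(v_0,e_0)$ and dissipation measure $\mu$
if
\begin{align*}
\int_{\sD}\left[v\cdot\partial_t\Phi+\sigma:\nabla\Phi\right]dx\,dt
+\int_{\T^2}v_0\cdot\Phi(\cdot,0)\,dx&=0,\\
\int_{\sD}v\cdot\nabla\Psi\,dx\,dt&=0,\\
\int_{\sD}\left[e\,\partial_t\Psi+m\cdot\nabla\Psi\right]dx\,dt
+\int_{\T^2}e_0\Psi(\cdot,0)\,dx&=-\mu[\Psi]
\end{align*}
for all scalar $\Psi$ and all divergence-free $\Phi$ of class
$\cC_c^\infty(\T^2\times[0,T))$. It has pressure $p$ if the first equation of
\eqref{eq:linear} holds in the sense of distributions on $\sD$.
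\end{definition}

If such a map satisfies \eqref{eq:constraints} almost everywhere, these
identities are the weak form of \eqref{eq:euler}, \eqref{eq:energy}. Then $v$
is called a \emph{globally dissipative solution} with initial data $v_0$,
pressure $p$ and dissipation measure $\mu$.

\subsection{The convex integration theorem}

We write $\lamax$ and $\lamin$ for the extreme eigenvalues of a symmetric
matrix. The following is \cite[Theorem 1.4]{GK}.

\begin{theorem}[Gebhard, Kolumb\'an]\label{thm:main}
Let $(v,m,\sigma,e)$ be a bounded solution of \eqref{eq:linear} with initial
data $(v_0,e_0)$, pressure $p$ and dissipation measure $\mu$. Let
$\sU\subset\sD$ be a nonempty open set on which $(v,m,\sigma,e)$ is continuous
and $p$ is continuous and bounded. Assume that \eqref{eq:constraints} holds
almost everywhere in $\sD\setminus\sU$ and that, for some $\varepsilon>0$,
\begin{equation}\label{eq:criterion}
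\lamax(v\otimes v-\sigma)+\varepsilon\abs{m-(e+p)v}<e\quad\text{on }\sU.
\end{equation}
Then there are infinitely many globally dissipative solutions in
$L^\infty(\sD;\R^2)$ which have initial data $v_0$, pressure $p$ and
dissipation measure $\mu$, and which equal $v$ on $\sD\setminus\sU$. They
include a sequence $(v_k)$ such that, as $k\to\infty$,
\[
\left(v_k,\ \left(\tfrac12\abs{v_k}^2+p\right)v_k,\ (v_k\otimes v_k)^\circ,\
\tfrac12\abs{v_k}^2\right)\rightharpoonup(v,m,\sigma,e)
\quad\text{in }L^2(\sD).
\]
\end{theorem}

The necessary assumption $\sU\neq\emptyset$ is left implicit in \cite{GK}.

\subsection{Comparison to earlier proofs}

The proof in \cite{GK} determines the $\Lambda$-convex hull of the set
\eqref{eq:constraints} by two successive laminations. It then follows these
laminations under a truncation $e\leq\gamma$, in order to show that
\eqref{eq:criterion} places a state in the interior of a bounded hull. Long
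segments are obtained from Carath\'eodory's theorem. Once the constraint sets
are shown to vary continuously in the Hausdorff metric, the Baire category
framework of \cite{SzIPM,CGSW} gives the result. In \cite{GK25} the same
authors treat inhomogeneous fluids in two and three dimensions and compute the
hull by another route, which also improves their results in the homogeneous
case. Markfelder \cite{Markfelder} treats compressible fluids, and a general
framework is developed by Boutros, Markfelder and Titi \cite{BMT}. All of these
works pass through a convex hull and an abstract existence theorem.

Here both are avoided by means of the quantities
\[
c:=R^{-1}\big(m-(e+p)v\big),\qquad b:=e-c\cdot v,
\]
where $R:=\sigma+e\id-v\otimes v$ is the Reynolds stress. Condition
\eqref{eq:criterion} gives $R>0$ and $\abs{c}<1/\varepsilon$. We oscillate only
along segments on which $c$ and $b$ are constant. This has three effects: the
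energy equation for a wave follows from its momentum equation, all iterates are
uniformly bounded, and the defect $m-(e+p)v=Rc$ of the energy flux disappears
together with $R$. The use of $c$ and $b$ is the contribution of this note.

The other ingredients have precedents. Plane waves localized by a potential,
and the gain in $L^2$ obtained from a covering, go back to \cite{DS09,DS10}.
The case $c=0$ corresponds to the device of \cite{DS10} of prescribing the
speed, which makes the energy flux linear in $v$. Demmel and Wiedemann
\cite[Lemma 4]{DW} perturb along the top eigenvector of $R$, with a potential
built from a frozen material derivative, and do not compute a hull. They
control the total energy, but neither the $L^\infty$ norm nor the local energy
balance. Our perturbation step follows the same pattern as theirs, and their
direction is the velocity and stress part of \eqref{eq:direction} below with
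$c$ replaced by $v$. Finally, iterations with almost orthogonal increments are
a known substitute for Baire's theorem, cf.\ \cite{SzNotes} and
\cite[Section 3]{GK}.

\section{Convex integration in moving frames}\label{sec:ci}

We merge $\sigma$ and $e$ into the symmetric matrix $S:=\sigma+e\id$. This is
an invertible linear change of variables, and from now on $e$ abbreviates
$\frac12\tr S$. A state is an element $z=(v,m,S)$ of the Euclidean space
$Z:=\R^2\times\R^2\times\cS^{2\times2}$. For $z\in Z$ and $p\in\R$ let
\[
R(z):=S-v\otimes v,\qquad r(z,p):=m-(e+p)v.
\]
The constraints \eqref{eq:constraints} are equivalent to $R=0$, $r=0$.

If $R(z)$ is positive definite, there is exactly one pair
$(c,b)\in\R^2\times\R$ with
\begin{equation}\label{eq:frame}
e=c\cdot v+b,\qquad m=Sc+(b+p)v.
\end{equation}
Indeed, the first equation says $b=e-c\cdot v$, and with this value the second
one becomes $r=Rc$. In particular $c=R^{-1}r$ and $b$ are continuous functions
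of $(z,p)$ on the open set $\set{R>0}$.

Our perturbations will be smooth, compactly supported solutions
$\tilde z=(\tilde v,\tilde m,\tilde S)$ of
\begin{equation}\label{eq:homogeneous}
\partial_t\tilde v+\divv\tilde S=0,\qquad \divv\tilde v=0,\qquad
\partial_t\tilde e+\divv\tilde m=0,
\end{equation}
where $\tilde e=\frac12\tr\tilde S$. Integration by parts shows that adding
such a $\tilde z\in\cC_c^\infty(\sD;Z)$ to a solution of \eqref{eq:linear}
gives a solution with the same initial data, pressure and dissipation measure.
Points of space-time are denoted by $y=(x,t)$.

\subsection{Localized plane waves}

Let $(z,p)\in Z\times\R$ satisfy $R(z)>0$, let $(c,b)$ be given by
\eqref{eq:frame}, and let $w\in\R^2$ be a unit vector. We set
$\beta:=(c-v)\cdot w$, $u:=v+\beta w$ and
\begin{equation}\label{eq:direction}
\bar S:=u\otimes w+w\otimes u,\qquad
\bar z:=\big(w,\ \bar Sc+(b+p)w,\ \bar S\big).
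\end{equation}

\begin{lemma}\label{lem:waves}
Let $B\subset\R^2\times\R$ be an open ball and $\chi\in\cC_c^\infty(B)$. There
are $\eta\in\R^3\setminus\{0\}$ and solutions
$\tilde z_N\in\cC_c^\infty(B;Z)$ of \eqref{eq:homogeneous} such that
\[
\tilde z_N(y)=\chi(y)\sin(N\eta\cdot y)\,\bar z+O(1/N)
\quad\text{uniformly as }N\to\infty.
\]
\end{lemma}

\begin{proof}
Note that $v,p,c,b$ are constants here. For $\phi\in\cC_c^\infty(B)$ let
$A:=(-\partial_2\phi,\partial_1\phi)$ and
\begin{gather*}
\tilde v:=\Delta A,\qquad
\tilde S:=c\otimes\tilde v+\tilde v\otimes c
-(\partial_t+c\cdot\nabla)\big(\nabla A+(\nabla A)^T\big),\\
\tilde m:=\tilde Sc+(b+p)\tilde v,
\end{gather*}
where $\nabla$ and $\Delta$ act on $x$. From $\divv A=0$ we get
$\divv\tilde v=0$ and $\tilde e=c\cdot\tilde v$, and then
\begin{align*}
\divv\tilde S&=(c\cdot\nabla)\tilde v-(\partial_t+c\cdot\nabla)\tilde v
=-\partial_t\tilde v,\\
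\divv\tilde m&=c\cdot\divv\tilde S=-\partial_t\tilde e.
\end{align*}
Thus \eqref{eq:homogeneous} holds for every $\phi$.

Let $\xi$ be the unit vector with $(-\xi_2,\xi_1)=w$, and take
\[
\eta:=(\xi,-v\cdot\xi),\qquad \phi(y):=N^{-3}\chi(y)\cos(N\eta\cdot y).
\]
With $h:=\chi\sin(N\eta\cdot y)$, the third derivatives of $\phi$ in space-time
are $\partial_i\partial_j\partial_l\phi=\eta_i\eta_j\eta_l\,h+O(1/N)$. Writing
$\alpha:=(c-v)\cdot\xi$ we therefore obtain
\[
\tilde v=hw+O(1/N),\qquad
\tilde S=h\big[(c-\alpha\xi)\otimes w+w\otimes(c-\alpha\xi)\big]+O(1/N).
\]
Since $c-v=\alpha\xi+\beta w$, we have $c-\alpha\xi=u$, so the bracket equals
$\bar S$. The expansion of $\tilde m$ follows from its definition.
\end{proof}

\subsection{\texorpdfstring{The $L^\infty$ bound}{The uniform bound}}

For a fixed $L>0$ we consider the open set
\[
U_L:=\set{(z,p)\in Z\times\R:\ R(z)>0,\ \abs{c}<L,\ b<L^2}.
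\]

\begin{lemma}\label{lem:bound}
Every $(z,p)\in U_L$ satisfies
\[
\abs{v}<3L,\qquad 0<R\leq S<8L^2\id,\qquad \abs{r}\leq L\,\lamax(R).
\]
In particular $\abs{z}$ is bounded in terms of $L$ and an upper bound for
$\abs{p}$.
\end{lemma}

\begin{proof}
We have $2e-\abs{v}^2=\tr R>0$, and hence
\[
e=c\cdot v+b\leq\abs{c}^2+\tfrac14\abs{v}^2+b<2L^2+\tfrac12e.
\]
Thus $\abs{v}^2<2e=\tr S<8L^2$. The claims now follow from $S=R+v\otimes v$,
$r=Rc$ and $m=(e+p)v+r$.
\end{proof}

\subsection{Perturbing along the top eigenvector}

\begin{lemma}\label{lem:segment}
Let $(z,p)\in U_L$, let $w$ be a unit eigenvector of $R(z)$ for the eigenvalue
$\lambda:=\lamax(R(z))$, and define $\bar z$ by \eqref{eq:direction}. Then
\[
(z+s\bar z,p)\in U_L\quad\text{for all }\abs{s}\leq\frac{\lambda}{10L}.
\]
\end{lemma}

\begin{proof}
Since $u-v=\beta w$, there holds
\[
R(z+s\bar z)=R(z)+(2\beta s-s^2)\,w\otimes w,
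\]
so only the eigenvalue belonging to $w$ changes. Lemma \ref{lem:bound} gives
$\abs{\beta}<4L$ and $\abs{s}<L$. Hence
$\abs{2\beta s-s^2}\leq9L\abs{s}<\lambda$, and $R(z+s\bar z)>0$.

Next, $\frac12\tr\bar S=u\cdot w=c\cdot w$. Together with \eqref{eq:direction}
this shows that $z+s\bar z$ satisfies \eqref{eq:frame} with the same pair
$(c,b)$ as $z$. By uniqueness, $c$ and $b$ are constant along the segment.
\end{proof}

\subsection{Conclusion}

We first prove the theorem under a more general hypothesis.

\begin{theorem}\label{thm:general}
Denote the given solution of \eqref{eq:linear} by $\hat z$. In Theorem
\ref{thm:main} one may replace \eqref{eq:criterion} by the assumption that, for
some $L>0$, there holds $(\hat z(y),p(y))\in U_L$ for all $y\in\sU$.
\end{theorem}

Under these assumptions let $X$ be the set of maps $z=\hat z+\tilde z$ such
that $\tilde z\in\cC_c^\infty(\sU;Z)$ solves \eqref{eq:homogeneous} and
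$(z(y),p(y))\in U_L$ for all $y\in\sU$. It contains $\hat z$, and it is bounded
in $L^\infty(\sD;Z)$ by Lemma \ref{lem:bound}. We write $\norm{\cdot}$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\sD;Z)$.

\begin{proposition}\label{prop:step}
For each $z\in X$ there is a sequence $\tilde z_N\rightharpoonup0$ in
$L^2(\sD;Z)$ such that, for all large $N$,
\[
z+\tilde z_N\in X\quad\text{and}\quad
\norm{\lamax(R(z))}_{L^2(\sU)}\leq60L\norm{\tilde z_N}.
\]
\end{proposition}

\begin{proof}
The function $a:=\lamax(R(z))/(10L)$ is positive, bounded and continuous on
$\sU$. For $y_0\in\sU$ let $\bar z(y_0)$ be a direction given by Lemma
\ref{lem:segment} at $(z(y_0),p(y_0))$. The segment in that lemma is compact
and $U_L$ is open. By continuity, every sufficiently small closed ball
$B\subset\sU$ centred at $y_0$ therefore satisfies
\begin{equation}\label{eq:balls}
\set{\big(z(y)+s\bar z(y_0),p(y)\big):y\in B,\ \abs{s}\leq a(y_0)}\subset U_L
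\end{equation}
and $a\leq2a(y_0)$ on $B$. We identify these small balls with Euclidean ones.

Each point of $\sU$ is the centre of arbitrarily small such balls. By Vitali's
covering theorem, countably many pairwise disjoint ones cover $\sU$ up to a
null set. We keep finitely many of them, $B_i$ with centres $y_i$, which carry
at least half of $\int_{\sU}a^2\,dy$. Then
\[
\sum_ia(y_i)^2\abs{B_i}\geq\frac18\int_{\sU}a^2\,dy.
\]
Choose $\chi_i\in\cC_c^\infty(\operatorname{int}B_i)$ with
$\abs{\chi_i}\leq a(y_i)$ and $\int\chi_i^2\,dy\geq\frac12a(y_i)^2\abs{B_i}$.
Let $\tilde z_N$ be the sum over $i$ of the waves which Lemma \ref{lem:waves}
provides for $\chi_i$ and $\bar z(y_i)$.

On $B_i$ the values of $(z+\tilde z_N,p)$ lie within distance $O(1/N)$ of the
compact subset \eqref{eq:balls} of $U_L$. Hence $z+\tilde z_N\in X$ for large
$N$. The Riemann--Lebesgue lemma gives $\tilde z_N\rightharpoonup0$ and, as
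$\abs{\bar z(y_i)}\geq1$,
\[
\lim_{N\to\infty}\norm{\tilde z_N}^2
=\frac12\sum_i\abs{\bar z(y_i)}^2\int\chi_i^2\,dy
\geq\frac1{32}\int_{\sU}a^2\,dy>0.
\]
Thus $\norm{a}_{L^2(\sU)}\leq6\norm{\tilde z_N}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $(g_j)_{j\geq1}$ be dense in $L^2(\sD;Z)$ and fix an integer $k\geq1$.
Starting from $z^0:=\hat z$, we apply Proposition \ref{prop:step} repeatedly to
obtain $z^n=z^{n-1}+\zeta_n\in X$, $n\geq1$. By weak convergence we can take
$N$ so large in each step that
\begin{gather}
\norm{\lamax(R(z^{n-1}))}_{L^2(\sU)}\leq60L\norm{\zeta_n},\label{eq:gain}\\
\sum_{j<n}\abs{\langle\zeta_n,\zeta_j\rangle}
+\sum_{j\leq k}\abs{\langle\zeta_n,g_j\rangle}\leq\frac{2^{-n}}{k}.
\label{eq:orthogonal}
\end{gather}
Expanding the square and using \eqref{eq:orthogonal}, we find for $l>n\geq0$
that
\begin{equation}\label{eq:pythagoras}
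\bigg|\,\big\Vert z^l-z^n\big\Vert^2-\sum_{j=n+1}^l\norm{\zeta_j}^2\bigg|
\leq2^{1-n}.
\end{equation}
As $X$ is bounded, the case $n=0$ shows that $\sum_j\norm{\zeta_j}^2<\infty$.
By \eqref{eq:pythagoras} again, $(z^n)$ is then a Cauchy sequence in $L^2$. Let
$z_k=(v_k,m_k,S_k)$ be its limit. The map $z_k$ obeys the same $L^\infty$ bound
as the elements of $X$ and equals $\hat z$ outside $\sU$. By linearity it
solves \eqref{eq:linear} with initial data $(v_0,e_0)$, pressure $p$ and
dissipation measure $\mu$.

Since $\norm{\zeta_n}\to0$, estimate \eqref{eq:gain} and Lemma \ref{lem:bound}
show that $R(z^n)\to0$ and $r(z^n,p)\to0$ in $L^2(\sU)$. Passing to a
subsequence of $(z^n)$ which converges almost everywhere, we get $R(z_k)=0$ and
$r(z_k,p)=0$ almost everywhere in $\sU$. Outside $\sU$ the same holds by
assumption. Hence $z_k$ satisfies \eqref{eq:constraints}, and $v_k$ is a
globally dissipative solution with the required data.

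Summing \eqref{eq:orthogonal} over $n$ gives
$\abs{\langle z_k-\hat z,g_j\rangle}\leq1/k$ for $j\leq k$. The sequence
$(z_k)$ is bounded, so $z_k\rightharpoonup\hat z$ in $L^2$ as $k\to\infty$,
which is the asserted convergence. Finally, $z_k$ is determined by $v_k$
through \eqref{eq:constraints}. If there were only finitely many distinct
$v_k$, some $z_k$ would occur infinitely often and would thus equal $\hat z$.
This is impossible, because $R(\hat z)>0$ on the nonempty open set $\sU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $v\otimes v-\sigma=e\id-R$, condition \eqref{eq:criterion} reads
$\varepsilon\abs{r}<\lamin(R)$. On $\sU$ we therefore have
\[
R>0,\qquad \abs{c}=\abs{R^{-1}r}<\frac1\varepsilon,\qquad
b\leq e+\frac{\abs{v}}{\varepsilon}.
\]
As $e$ and $v$ are bounded on $\sU$, Theorem \ref{thm:general} applies with $L$
large enough.
\end{proof}

\begin{remark}
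a) The pair $(c,b)$ has a geometric meaning. A state satisfying
\eqref{eq:constraints} lies in the affine space \eqref{eq:frame} exactly when
its velocity lies on the circle with centre $c$ and squared radius
$\abs{c}^2+2b$, that is, when it has a prescribed speed in the frame moving
with velocity $c$. The line $v+\R w$ meets this circle in two points with
midpoint $u$, and $\bar z$ is a multiple of the difference of the two
corresponding states. That such differences are wave directions was observed in
\cite{DS10} and, with the energy flux included, in \cite[Lemma 2.3]{GK}.

\noindent b) The proof also works on $\T^d$, $d\geq3$, for the system written
in terms of $S$ and $e=\frac12\tr S$. Only Lemma \ref{lem:waves} uses the
dimension. There one picks a unit vector $\xi\perp w$ with
$c-v\in\operatorname{span}\{\xi,w\}$ and takes the divergence-free field
$A:=(\xi\cdot\nabla\phi)w-(w\cdot\nabla\phi)\xi$.
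\end{remark}

\end{document}
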